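\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{G}}
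\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\tay}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{Generalized classical Yang-Baxter equation and fine gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
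We classify the solutions $r(x,y)=y^m\Omega/(x-y)+g(x,y)$ of the generalized classical Yang-Baxter equation that are homogeneous for a fine grading of a simple Lie algebra $\fg$. The algebra, the fine grading and the integer $m\ge 0$ are arbitrary. There are four explicit families: rational, trigonometric, elliptic, and a multi-point family that exists only for the classical algebras. For the root grading we obtain all Cartan-invariant complements to the diagonal in $\fg\lau{x}\times\fg[x]/x^m\fg[x]$. As a special case, this completes the classification of regular decompositions begun by Abedin, Maximov and Stolin.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectral invariants of a Lax matrix Poisson-commute when its brackets can be expressed through an $r$-matrix \cite{BV}. For an $r$-matrix that depends only on spectral parameters, the natural equation is the generalized classical Yang-Baxter equation (GCYBE)
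\[
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]+[r^{32}(x_3,x_2),r^{13}(x_1,x_3)]=0 .
\]
Its solutions need not be skew-symmetric, and they still produce integrable models, such as spin chains of Gaudin type \cite{Sk}. One would therefore like to have a counterpart of the Belavin-Drinfeld classification for them.

Let $\fg$ be a finite-dimensional simple Lie algebra over an algebraically closed field $F$ of characteristic $0$, with Casimir element $\Omega$. We study formal solutions
\begin{equation}\label{eq:form}
r(x,y)=\frac{y^m\Omega}{x-y}+g(x,y),\qquad g\in(\fg\ot\fg)\tay{x,y}.
\end{equation}
By \cite{AMS1} they are in bijection with decompositions
\[
L_m\coloneqq\fg\lau{x}\times\fg[x]/x^m\fg[x]=\fD\oplus W,
\]
in which $\fD$ is the diagonal copy of $\fg\tay{x}$ and $W$ is a subalgebra. Some hypothesis on $W$ is unavoidable, because the skew-symmetric rational solutions already contain the problem of classifying commuting matrices \cite{BD}. Abedin, Maximov and Stolin \cite{AMS2} call $W$ \emph{regular} if
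\begin{enumerate}
\item $W$ is stable under multiplication by $(x^{-1},0)$ and $(0,[x])$;
\item $W$ is stable under a Cartan subalgebra $\fh\subseteq\fg$;
\item the projection $W_+$ of $W$ to $\fg\lau{x}$ lies in $x^N\fg[x^{-1}]$ for some $N$.
\end{enumerate}
They sort regular subalgebras by the maximal parabolic subalgebra $\fP_i$ containing $W_+$, and attach to it a type between $0$ and $6$. They classify the subalgebras of type $0$. For $m=0$ they also classify those of type $1$ at certain nodes of $B_n$, $D_n$, $E_6$ and $E_7$. In the other cases, which include all types greater than $1$, they give constructions and leave the classification open.

In this paper we drop conditions 1 and 3, weaken condition 2, and classify the resulting subalgebras for all $\fg$ and $m$. Condition 2 says that $W$ is graded by the root lattice. The root decomposition is one of the \emph{fine gradings} of $\fg$. These are the weight decompositions $\fg=\bigoplus_\gamma\fg_\gamma$ under the maximal diagonalizable subgroups $A\subseteq\Aut(\fg)$; see \cite{EK}. Other examples are the twisted root gradings, the grading of $\fsl_n$ by $(\bZ/n)^2$, and the grading of $\fso_n$ by the lines $F(E_{ij}-E_{ji})$. We assume only that $W$ is graded for some fine grading, and then call $W$ and $r$ \emph{homogeneous}. The group $A$ may be finite, so no continuous symmetry is required.

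Besides \cite{AMS2}, the closest earlier work is the following. For $m=0$, subalgebras satisfying condition 1 correspond to compatible Lie brackets, as Golubchik and Sokolov showed \cite{GS}. Panasyuk \cite{Pa} studied such brackets in the presence of the root grading. He attached a pair of numbers to every root, divided the brackets into two classes, and conjectured that his lists of examples are complete. The families (I) and (II) below are the counterparts of his Classes II and I, respectively. Abedin \cite{Ab}, using a theorem of Ostapenko \cite{Os}, showed that every solution with $m=0$ comes from a sheaf of Lie algebras on a curve of geometric genus at most one. Our starting point is a version of that construction.

Many members of the families in Theorem \ref{thm:A} are known. The elliptic ones are Belavin's \cite{BD}. Solutions attached to cyclic gradings appear in \cite{AT}, and multi-point solutions appear in \cite{Sk} and, as compatible brackets on $\fsl_n$, in \cite{Pa}. The content of the theorem is that the four families are exhaustive.

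\subsection{Structure of the paper}

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:standard} we attach to a homogeneous subalgebra a curve with a finite set of branch points, and bring the subalgebra to a standard form. Section \ref{sec:genus0} goes through the possible numbers of branch points and proves the main result.

To state it, we identify $\fg\ot\fg$ with $\End(\fg)$ through the Killing form. Then $\Omega=1$, and $r$ is homogeneous if and only if it commutes with $A$. A subspace of $\fg$ is \emph{toral} if it consists of commuting semisimple elements.

\begin{maintheorem}\label{thm:A}
Let $A\subseteq\Aut(\fg)$ be a maximal diagonalizable subgroup with identity component $T$, and let $m\ge0$. A series of the form \eqref{eq:form} is a homogeneous solution of the GCYBE if and only if
\begin{equation}\label{eq:equiv}
r(x,y)=y^m z'(y)\,\varphi(x)\,\rho\big(z(x),z(y)\big)\,\varphi(y)^{-1},
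\end{equation}
where $z(x)$ is a local parametrization of a curve at one of its points, $\varphi\in T(F\lau{x^{1/k}})$ for some $k$, and $\rho$ commutes with $A$ and belongs to one of the following families. The curve is $\bP^1$ for the first three.
\begin{itemize}
\item[\textup{(R)}] For $R\in\End(\fg)$ with toral image and $R([R\fg,\fg])=0$,
\[
\rho(z,w)=\frac1{z-w}+R .
\]
\item[\textup{(T)}] Let $\fg=\bigoplus_{j=0}^{N-1}\fg^{(j)}$ be a non-trivial $\bZ/N$-grading with projections $\pi_j$. For Lie algebra endomorphisms $\phi_0,\phi_\infty$ of $\fg^{(0)}$ whose difference is invertible,
\[
\rho(z,w)=\frac1{z-w}\sum_{j=0}^{N-1}\Big(\frac zw\Big)^{j/N}\pi_j+\frac1w\,\phi_\infty(\phi_\infty-\phi_0)^{-1}\pi_0 .
\]
\item[\textup{(M)}] Let $\fg$ be $\fsl(V)$, $\fso(V)$ or $\fsp(V)$. Let $D\in\End(V)$ be diagonalizable with at least three eigenvalues, and self-adjoint in the last two cases. For $Y\in\fg$,
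\[
\rho(z,w)Y=\frac{SYS}{z-w}-\tr\big((w-D)^{-1}Y\big)B,\qquad S=\Big(\frac{z-D}{w-D}\Big)^{1/2}.
\]
For $\fsl(V)$, the matrix $B$ commutes with $D$ and has trace $1$. For $\fso(V)$ and $\fsp(V)$ the last term is absent.
\item[\textup{(E)}] $\fg=\fsl_n$, the curve is elliptic, and $\rho(z,w)=\beta(z-w)$ is one of Belavin's solutions; see Section \ref{sec:genus1}.
\end{itemize}
If $m=0$, one can take $\varphi\in T(F\tay{x})$. If $m>2$, then $r$ is divisible by $y^{m-2}$.
\end{maintheorem}

The pairs $(\phi_0,\phi_\infty)$ in (T) are described explicitly, by trees, in Proposition \ref{prop:trees}.

In Section \ref{sec:regular} we take the root grading, with root system $\Delta$, and list the subalgebras themselves. The list uses families $(\nu_p)$ of functions on $\Delta$, indexed by $p\in\bP^1=F\cup\{\infty\}$, of two kinds.
\begin{itemize}
\item[(I)] Let $\widehat\Delta=\{\alpha+k\mid\alpha\in\Delta,\ k\in\bZ\}$ be the affine root system, with positive roots $\widehat\Delta_+$ and simple roots $\widehat\pi$. Let $J,J'$ be disjoint, mutually orthogonal, proper subsets of $\widehat\pi$, and let $\widehat\Delta^J,\widehat\Delta^{J'}$ be the subsystems that they generate. For two points $a\ne b$ put
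\[
\nu_a(\alpha)=\min\big\{k\mid \alpha+k\in\widehat\Delta^J\cup(\widehat\Delta_+\setminus\widehat\Delta^{J'})\big\},\qquad \nu_b=1-\nu_a,
\]
and $\nu_p=0$ for all other $p$.
\item[(II)] Let $\fg\cong\fsl(V)$, $\fso(V)$ or $\fsp(V)$. Assign to each weight $\varepsilon$ of $V$ a point $a(\varepsilon)$, using at least three points, with $a(-\varepsilon)=a(\varepsilon)$ in the last two cases. For a root $\varepsilon-\varepsilon'$ put
\[
\nu_p(\varepsilon-\varepsilon')=\tfrac12\big(\delta_{p,a(\varepsilon)}+\delta_{p,a(\varepsilon')}\big).
\]
\end{itemize}
Consider functions $n_p\colon\Delta\to\bZ$, almost all zero, with $\sum_pn_p=1$. We call the family $(n_p)$ \emph{admissible} if, after applying one element of the Weyl group to all its members, there is a family $(\nu_p)$ as above such that every $n_p-\nu_p$ is linear.

\begin{maintheorem}\label{thm:B}
The $\fh$-invariant subalgebras of $L_m$ complementary to $\fD$ are exactly the spaces $W=W_\fh\oplus\bigoplus_{\alpha\in\Delta}W_\alpha$ with
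\[
W_\alpha=\Big(\alpha(\varphi)\prod_{p\in F}(t-p)^{n_p(\alpha)}F[t]\ \times\ x^{n_\infty(\alpha)}F[x]/x^mF[x]\Big)\ot\fg_\alpha ,
\]
where
\begin{itemize}
\item $t\in F\lau{x}$ has a simple pole, and $\varphi\in T(F\tay{x})$;
\item $(n_p)$ is admissible and $0\le n_\infty\le m$;
\item $W_\fh$ is a complement to the diagonal copy of $\fh$ in $\fh[t]\times\fh[x]/x^m\fh[x]$ that contains all $[W_\alpha,W_{-\alpha}]$.
\end{itemize}
For all such $t$, $\varphi$ and $(n_p)$ there is a choice of $W_\fh$ stable under $(t,0)$ and $(0,[x])$.
\end{maintheorem}

This settles the cases left open in \cite{AMS2}. Let $\eta_0=0,\eta_1,\dots,\eta_n$ be the vertices of the fundamental alcove, so that $\fP_i=\fh[x^{-1}]\oplus\bigoplus_\alpha x^{\lfloor\alpha(\eta_i)\rfloor}\fg_\alpha[x^{-1}]$.

\begin{maintheorem}\label{thm:C}
The regular subalgebras of $L_m$ are exactly the subalgebras of Theorem \ref{thm:B} with $t=x^{-1}$, $\varphi=1$, $n_p\ge0$ for all $p\ne0$, and $W_\fh$ stable under $(x^{-1},0)$ and $(0,[x])$. Such a subalgebra satisfies $W_+\subseteq\fP_i$ if and only if $n_0(\alpha)\ge-\lfloor\alpha(\eta_i)\rfloor$ for all $\alpha\in\Delta$.
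\end{maintheorem}

Table \ref{tab:overview} summarizes the cases. We do not determine all coincidences between members of the lists. The weakly regular subalgebras of \cite{AMS2} need not be homogeneous, and they are not classified here.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Genus & Branch points & Family & Algebra & For the root grading\\ \hline
$0$ & none & (R) & any & (I)\\ \hline
$0$ & two & (T) & any & (I)\\ \hline
$0$ & three or more & (M) & classical & (II)\\ \hline
$1$ & none & (E) & $\fsl_n$ & does not occur\\ \hline
\end{tabular}
\caption{The homogeneous solutions.}\label{tab:overview}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $\kappa$ be the Killing form of $\fg$. The tensor $a\ot b$ is identified with the map $c\mapsto\kappa(b,c)a$. A subalgebra $\fa$ of a Lie algebra $\mathfrak l$ is \emph{reductive in} $\mathfrak l$ if $\mathfrak l$ is a semisimple $\fa$-module. We use the following known facts.
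\begin{itemize}
\item[(F1)] An automorphism of a non-zero semisimple Lie algebra fixes a non-zero vector \cite{BM}.
\item[(F2)] If $\fa\ne\fg$ is a subalgebra with $\fg=\fa\oplus\fa^\perp$, then $\fa^\perp+[\fa^\perp,\fa^\perp]$ is a non-zero ideal, hence equals $\fg$.
\item[(F3)] Let $\fg=\fk\oplus\fp$ be the decomposition given by a non-trivial involution. Then $\fk=[\fp,\fp]$ acts faithfully on $\fp$. Either $\fk$ is semisimple and $\fp$ is irreducible, or $\fk$ is reductive with centre $Fh$ and $\fp$ is the sum of two irreducible modules $\fp^\pm$ on which $h$ acts by $\pm1$ \cite[Chapter 8]{Ka}. In the second case $h$ is a minuscule coweight.
\item[(F4)] If two commuting automorphisms of $\fg$ of finite order have no common non-zero fixed vector, then $\fg\cong\fsl_n$ and they generate the group $(\bZ/n)^2$ given by the clock and shift matrices \cite{BD}.
\item[(F5)] If a reductive Lie algebra $\mathfrak l$ is the vector space direct sum of two subalgebras $\fa_1,\fa_2$ that are reductive in $\mathfrak l$, then $\mathfrak l\cong\fa_1\times\fa_2$ \cite{Ko}.
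\end{itemize}

\subsection{Fine gradings}

Fix a maximal diagonalizable subgroup $A\subseteq\Aut(\fg)$, with identity component $T$ and character group $\Gamma$. Let $\ft\subseteq\fg$ be the Lie algebra of $T$. The support $\Sigma=\{\gamma\mid\fg_\gamma\neq0\}$ generates $\Gamma$, and $\Sigma=-\Sigma$. Each $\gamma\in\Gamma$ defines a linear form on $\ft$, which vanishes exactly when $\gamma$ is torsion. Let $\Delta$ be the set of non-torsion elements of $\Sigma$. For the root grading this is the root system.

The Killing form is positive definite on $\ft_\bQ=\{h\in\ft\mid\gamma(h)\in\bQ\text{ for all }\gamma\}$. Define $H_\gamma\in\ft_\bQ$ by $\kappa(H_\gamma,h)=\gamma(h)$, and put $(\gamma,\delta)=\gamma(H_\delta)$. The next lemma is standard.

\begin{lemma}\label{lem:fine}
\begin{enumerate}
\item $A$ is its own centralizer in $\Aut(\fg)$, and $\fg_0=\ft$.
\item If $\gamma\in\Delta$, then $\dim\fg_\gamma=1$, and $\fg_\gamma,\fg_{-\gamma},H_\gamma$ span a copy of $\fsl_2$. In particular, $\sum_{\gamma\in\Delta}\gamma(h)H_\gamma=h$ for $h\in\ft$.
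\item If $\gamma$ is torsion, then $\fg_\gamma$ is toral.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer $Z$ of $A$ is reductive. By maximality, its semisimple elements lie in $A$. Hence $Z^\circ=T$. Unipotent elements of $Z$ lie in $Z^\circ$, so they are trivial. This proves 1.

For $e\in\fg_\gamma$ and $f\in\fg_{-\gamma}$ we have $[e,f]=\kappa(e,f)H_\gamma$. If $\gamma\in\Delta$, then $(\gamma,\gamma)>0$, so each non-zero $e\in\fg_\gamma$ belongs to an $\fsl_2$-triple whose semisimple element is a positive multiple of $H_\gamma$. If $\dim\fg_\gamma>1$, then $\ad e$ kills a non-zero vector of $\fg_{-\gamma}$. This is impossible, because that vector has negative weight.

If $\gamma$ is torsion, then $\fa=\sum_{k\in\bZ}\fg_{k\gamma}$ is the fixed algebra of $\ker\gamma$, so it is reductive in $\fg$. Its centre contains $\fg_0$. Thus the cyclic group $A/\ker\gamma$ has no non-zero fixed vector in $[\fa,\fa]$. By (F1), $\fa$ is abelian, hence toral.
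\end{proof}

\subsection{Pairs of endomorphisms of a reductive Lie algebra}

Let $\phi,\psi$ be endomorphisms of a reductive Lie algebra $\fc$. Let $\fa^n\subseteq\fc$ be the sum of all simple ideals isomorphic to a given $\fa$. The diagonal block of $\phi$ on $\fa^n$ has the form
\[
(c_1,\dots,c_n)\longmapsto(g_1c_{\phi(1)},\dots,g_nc_{\phi(n)}),
\]
where $g_i\in\Aut(\fa)$, $0\le\phi(i)\le n$ and $c_0=0$. Define $\psi(i)$ in the same way. Let $G_\fa$ be the graph with vertices $0,\dots,n$ and the $n$ edges $\{\phi(i),\psi(i)\}$. The following criterion is the Lie algebra version of a result of Tsang for finite groups \cite{Ts}.

\begin{proposition}\label{prop:trees}
The map $\psi-\phi$ is invertible if and only if it is invertible on $\fc/[\fc,\fc]$ and every $G_\fa$ is a tree.
\end{proposition}

\begin{proof}
A simple ideal maps non-trivially only to isomorphic simple ideals and to simple ideals of larger dimension. So $\phi$ and $\psi$ are block triangular, and it suffices to consider one block $\fa^n$. Each edge gives one of the equations of $\phi(c)=\psi(c)$, and expresses either of its endpoints through the other by an automorphism. If $G_\fa$ is a tree, then $c_0=0$ forces $c=0$.

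Otherwise $G_\fa$ is disconnected. Counting edges, we find a component that does not contain $0$ and has at most one cycle. By (F1), applied to the automorphism around this cycle, the equations have a non-zero solution supported on that component.
\end{proof}

\subsection{Connection to the classical Yang-Baxter equation}

Let $L_m=\fD\oplus W$, and let $\widetilde W\subseteq\fg\lau{x}\times\fg\tay{x}$ be the preimage of $W$. It is complementary to the diagonal in $\fg\lau{x}\times\fg\lau{x}$. Hence
\[
\widetilde W=\{(\cR v,\cR v-v)\mid v\in\fg\lau{x}\}
\]
for a unique linear map $\cR$. In these terms the bijection of \cite{AMS1} is
\begin{equation}\label{eq:R}
(\cR v)(x)=\res_{y=0}\,y^{-m}r(x,y)v(y)\,dy,
\end{equation}
where $r$ is expanded in powers of $y$. Thus $W$ is graded if and only if $r$ commutes with $A$.

The GCYBE is preserved by a change of parameter, by multiplication of $r$ with a function of $y$, and by $r\mapsto\varphi(x)r\varphi(y)^{-1}$ for $\varphi$ with values in $\Aut(\fg)$. So \eqref{eq:equiv} is a solution whenever $\rho$ is one.

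\section{Standard form of homogeneous decompositions $L_m=\fD\oplus W$}\label{sec:standard}

From now on $W$ is a homogeneous subalgebra complementary to $\fD$.

\subsection{The curve}

The material of this subsection adapts \cite{Os,Ab} to arbitrary $m$. Put
\[
I_+=\{f\mid(f,0)\in W\},\qquad O=\{f\in F\lau{x}\mid fW_+\subseteq W_+\}.
\]
Let $K$ be the fraction field of $O$, and let $\fG=KW_+$. This is a graded Lie algebra over $K$.

\begin{lemma}\label{lem:curve}
The field $K$ is the function field of a smooth projective curve $X$, and $F\lau{x}$ is its completion at a point $o$. We have $\fG\ot_KF\lau{x}=\fg\lau{x}$. The integral closure $\widetilde O$ of $O$ is the ring of functions regular outside $o$. There is a graded ideal $M\subseteq I_+$ of finite codimension in $W_+$ that is a finitely generated $\widetilde O$-module.
\end{lemma}

\begin{proof}
The ideal $I_+$ has finite codimension in $W_+$ and meets $x^m\fg\tay{x}$ trivially. So the $x$-adic orders of the non-zero elements of $W_+$ are bounded above, and $O\cap xF\tay{x}=0$. Since $W_++\fg\tay{x}=\fg\lau{x}$, every $x^{-k}a$ with $0\neq a\in\fg$ and $k$ large is the leading term of an element of $I_+$.

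By Burnside's theorem, $\ad\fg$ generates the associative algebra $\End(\fg)$. This algebra has a multilinear central polynomial \cite{Ra}. Hence there is a multilinear associative polynomial $C$ such that $C(\ad a_1,\dots,\ad a_l)$ is a scalar for all $a_i\in\fg$, and is not always zero. Substitute elements of $I_+$ with suitable leading terms. This shows that the ideal $J_0=\{f\mid fW_+\subseteq I_+\}$ of $O$ has elements with poles of every large order.

Take $f\in O$ with a pole of order $n>0$. Passing to leading terms, we see that $O$ and $W_+$ are free $F[f]$-modules of ranks $n$ and $n\dim\fg$. Thus $[K:F(f)]=n$ and $\dim_K\fG=\dim\fg$. The $x$-adic valuation takes the value $1$ on $K$, so it defines a point $o$ with completion $F\lau{x}$. Since $W_+$ spans $\fg\lau{x}$ over $F\lau{x}$, the second claim follows.

The function $f$ has degree $n$, so $o$ is its only pole. This identifies $\widetilde O$. Finally, let $J$ be the product of $J_0$ with the conductor of $O\subseteq\widetilde O$, and take $M=JW_+$.
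\end{proof}

For $p\in X$ let $K_p$, $\cO_p$ and $v_p$ be the completion of $K$, its ring of integers and its valuation. Let $\bA$ be the ring of adeles and $\bO=\prod_p\cO_p$. For a divisor $D$ put $\bO(D)=\{f\in\bA\mid v_p(f)\ge-D_p\text{ for all }p\}$. Recall that
\[
K\cap\bO(D)=H^0(X,D),\qquad \bA/(K+\bO(D))=H^1(X,D).
\]
Put $\fG_\bA=\fG\ot_K\bA$. Let $\iota\colon\fG\times\fg\lau{x}\to\fG_\bA$ place the first entry at all points $p\neq o$ and the second entry at $o$. Define
\[
\cW=\iota(\widetilde W)+\widehat M,\qquad \widehat M=\prod_{p\ne o}\cO_pM .
\]

\begin{lemma}\label{lem:adeles}
The space $\cW$ is a graded subalgebra, it contains an $\bO$-lattice with finite codimension, and
\begin{equation}\label{eq:adelic}
\fG_\bA=\fG\oplus\cW .
\end{equation}
Moreover, $\widetilde W=\iota^{-1}(\cW)$, and $\cR v$ is the $\fG$-component of $\iota(0,v)$.
\end{lemma}

\begin{proof}
It is a subalgebra because $M$ is an ideal in $W_+$. The lattice is $\widehat M\times x^m\fg\tay{x}$. By the Chinese remainder theorem for $\widetilde O$, the map $\iota$ induces an isomorphism $(\fG/M)\times\fg\lau{x}\to\fG_\bA/\widehat M$. The remaining claims follow, since $\widetilde W$ contains $M\times0$ and is complementary to the diagonal copy of $\fG$ in $\fG\times\fg\lau{x}$.
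\end{proof}

\subsection{Choice of a gauge}

\begin{lemma}\label{lem:twist}
There are elements $u_\gamma\in F\lau{x}^\times$ such that $\gamma\mapsto u_\gamma K^\times$ is a homomorphism on $\Gamma$ and $\fG_\gamma=Ku_\gamma\fg_\gamma$.
\end{lemma}

\begin{proof}
The $K$-variety of graded isomorphisms $\fg\ot K\to\fG$ has a point over $F\lau{x}$. Hence it has a point $\psi$ over the algebraic closure $\overline K$. Over an algebraic closure of $F\lau{x}$, the map $\psi$ becomes a graded automorphism of $\fg$. By Lemma \ref{lem:fine}, it acts on each $\fg_\gamma$ by a scalar $\gamma(\psi)$ that is multiplicative in $\gamma$.

For the same reason, the Galois cocycle of $\psi$ takes values in $A(\overline K)$. By Hilbert's Theorem 90 its composition with $\gamma$ is the coboundary of some $c_\gamma^{-1}\in\overline K^\times$, which is unique modulo $K^\times$. Then $c_\gamma\psi|_{\fg_\gamma}$ is defined over $K$. Put $u_\gamma=c_\gamma\gamma(\psi)$. It lies in $F\lau{x}$ for $\gamma\in\Sigma$, and therefore for all $\gamma$.
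\end{proof}

Let $\bF=\bigcup_kF\lau{x^{1/k}}$, and let $\sqrt K$ be the group of elements of $\bF^\times$ that have a positive power in $K$. Each $v_p$ extends to a homomorphism $\sqrt K\to\bQ$, and $\sum_pv_p=0$. We call
\[
\varphi\in T(\bF)=\Hom(\Gamma/\Gamma_{\mathrm{tors}},\bF^\times)
\]
a \emph{gauge} if $\gamma(\varphi)^{-1}u_\gamma\in\sqrt K$ for all $\gamma$. To obtain one, put $\gamma(\varphi)=u_\gamma$ on a basis of a complement to $\Gamma_{\mathrm{tors}}$. Once a gauge is chosen, we apply $\varphi^{-1}$ to $\fG$ and $\cW$ and keep the notation. Thus $u_\gamma\in\sqrt K$.

Let $\theta_p(\gamma)\in[0,1)$ be the fractional part of $v_p(u_\gamma)$. It is additive in $\gamma$ modulo $\bZ$. Let $\cP_\gamma$ consist of the elements of $\bA u_\gamma\ot\fg_\gamma$ whose coordinates in a basis of $\fg_\gamma$ have non-negative valuation at every point. Then $\cP=\bigoplus_\gamma\cP_\gamma$ is a subalgebra, and
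\[
\cP_\gamma=\bO(D_\gamma)u_\gamma\ot\fg_\gamma,\qquad D_\gamma=\sum_p\lfloor v_p(u_\gamma)\rfloor\,p,\qquad d_\gamma\coloneqq-\deg D_\gamma=\sum_p\theta_p(\gamma).
\]
Let $g_X$ be the genus of $X$. If $\gamma\in\Sigma$ and $\cW_\gamma\subseteq\cP_\gamma$, then \eqref{eq:adelic} gives $H^1(X,D_\gamma)=0$. By the Riemann-Roch theorem,
\begin{equation}\label{eq:RR}
0\le\dim H^0(X,D_\gamma)=1-g_X-d_\gamma .
\end{equation}
If this number is $0$, then $\cP_\gamma\cap\fG=0$, and so $\cW_\gamma=\cP_\gamma$.

Suppose that $X=\bP^1$, with coordinate $z$. Let $\xi_p\in\ft_\bQ$ be almost all zero, with sum zero. Multiplying each $u_\gamma$ by $\prod_{p\ne\infty}(z-p)^{\gamma(\xi_p)}$ is a change of gauge. It adds $\gamma(\xi_p)$ to the valuations at $p$ in degree $\gamma$, for every $p\in\bP^1$. We call it the \emph{shift by $(\xi_p)$}.

The next proposition is the main step of the reduction. The gauge chosen in its proof plays the role of the principal operator in \cite{Pa}.

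\begin{proposition}\label{prop:standard}
We have $g_X\le1$, and $g_X=0$ if $\ft\neq0$. There is a gauge in which $\cW\subseteq\cP$ and the following holds. For $\gamma\in\Delta$, the space $\cW_\gamma$ is defined by inequalities $v_p\ge\nu_p(\gamma)$, where $\nu_p(\gamma)\in\theta_p(\gamma)+\bZ_{\ge0}$,
\[
\sum_p\nu_p(\gamma)=1,\qquad\text{and}\qquad\nu_p(\gamma)=0\iff\nu_p(-\gamma)=0 .
\]
\end{proposition}

\begin{proof}
The $\cO_p$-span of the $p$-components of $\cW$ is a lattice and a subalgebra. So for every such component $w$, the eigenvalues of $\ad w$ are integral over $\cO_p$. Let $w$ have torsion degree $\gamma$. Its eigenvalues are the values $\lambda(w)$, where $\lambda$ runs through the weights of the toral algebra $\fg_\gamma$ on $\fg$. These weights span $\fg_\gamma^*$. Hence $\cW_\gamma\subseteq\cP_\gamma$ for torsion $\gamma$.

If $\ft=0$, all degrees are torsion, and \eqref{eq:RR} finishes the proof. Let $\ft\ne0$. Then \eqref{eq:RR} with $\gamma=0$ gives $g_X=0$, and $\ft\ot\bO=\ft\oplus\cW_0$. Thus $F+\gamma(\cW_0)=\bO$ for $\gamma\in\Delta$. Since $[\cW_0,\cW_\gamma]\subseteq\cW_\gamma$, the space $\cW_\gamma$ is an $\bO$-lattice of rank one. It is therefore defined by inequalities $v_p\ge\nu_p(\gamma)$ with $\nu_p(\gamma)\in\theta_p(\gamma)+\bZ$. By \eqref{eq:adelic} the corresponding line bundle on $\bP^1$ has no cohomology. So it has degree $-1$, which means that $\sum_p\nu_p(\gamma)=1$.

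Put $\xi_p=\sum_{\gamma\in\Delta}\nu_p(\gamma)H_\gamma$. Then $\sum_p\xi_p=\sum_\gamma H_\gamma=0$. By Lemma \ref{lem:fine}, after the shift by $(-\xi_p)$ we have
\begin{equation}\label{eq:centre}
\sum_{\gamma\in\Delta}\nu_p(\gamma)H_\gamma=0\qquad\text{for all }p .
\end{equation}
Fix $p$ and $\delta\in\Delta$, and write $k_\gamma=2(\gamma,\delta)/(\delta,\delta)$. The map $\gamma\mapsto\gamma-k_\gamma\delta$ is a bijection from the degrees with $k_\gamma>0$ to those with $k_\gamma<0$. For $k_\gamma>0$ we have $(\ad\fg_\delta)^{k_\gamma}\fg_{\gamma-k_\gamma\delta}=\fg_\gamma$. Since $\cW$ is a subalgebra,
\[
\nu_p(\gamma)-\nu_p(\gamma-k_\gamma\delta)\le k_\gamma\,\nu_p(\delta).
\]
Evaluating $\delta$ on \eqref{eq:centre} gives
\[
0=\sum_{k_\gamma>0}k_\gamma\big(\nu_p(\gamma)-\nu_p(\gamma-k_\gamma\delta)\big)\le\nu_p(\delta)\sum_{k_\gamma>0}k_\gamma^2 .
\]
Hence $\nu_p(\delta)\ge0$, and so $\cW\subseteq\cP$. If $\nu_p(\delta)=0$, then every term of the first sum vanishes. The term $\gamma=\delta$ gives $\nu_p(-\delta)=0$.
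\end{proof}

We fix such a gauge. The points of the finite set $P=\{p\mid\theta_p\neq0\}$ are called \emph{branch points}.

\subsection{Decompositions of genus one}\label{sec:genus1}

We recall Belavin's solutions. Let $E$ be an elliptic curve with an invariant differential $dw$. Let its $n$-torsion $E[n]$ act on $\fsl_n$ through an isomorphism with the group in (F4). There is a unique rational map $\beta\colon E\to\End(\fsl_n)$ that satisfies $\beta(z+e)=e\circ\beta(z)$ for $e\in E[n]$, is regular outside $E[n]$, and has a simple pole with residue $1$ at the origin. Then $\beta(z-w)$ is a skew-symmetric solution \cite{BD}. In \eqref{eq:equiv}, the form $z'(y)\,dy$ is the pull-back of $dw$.

\begin{proposition}\label{prop:elliptic}
If $g_X=1$, then $r$ is given by \eqref{eq:equiv} with $\varphi=1$ and $\rho$ in the family \textup{(E)}.
\end{proposition}

\begin{proof}
Here $A$ is finite. By \eqref{eq:RR}, there are no branch points, $\cW=\cP$, and $u_\gamma\notin K$ for all $\gamma\in\Sigma$. So the elements $u_\gamma$ generate the function field of an unramified Kummer cover $E\to X$. Its Galois group $A'$ embeds into $A$ through the action on the $u_\gamma$, and has no non-zero fixed vector in $\fg$.

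The group $A'$ consists of translations of the elliptic curve $E$, so it is generated by two elements. By (F4), $\fg=\fsl_n$ and $A'=E[n]$. Now $\fG$ is the algebra of equivariant rational maps $E\to\fg$. By Lemma \ref{lem:adeles}, $\cR v$ is the unique such map that has poles only above $o$ and has the principal part of $v$. This map is $\res_w\beta(z-w)v(w)\,dw$. It remains to compare with \eqref{eq:R}.
\end{proof}

\section{Homogeneous decompositions of genus zero}\label{sec:genus0}

\subsection{Reduction to a finite-dimensional problem}

Let $X=\bP^1$. By \eqref{eq:RR}, $d_\gamma\in\{0,1\}$ for $\gamma\in\Sigma$. The number of points with $\theta_p(\gamma)\ne0$ is $d_\gamma+d_{-\gamma}$, and $d_\gamma=0$ if and only if $d_{-\gamma}=0$. So there are two possibilities.
\begin{itemize}
\item All $\theta_p(\gamma)$ vanish. Then $u_\gamma\in K$. Let $\fc$ be the sum of these $\fg_\gamma$. It is the fixed algebra of a subgroup of $A$, hence reductive.
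\item $\theta_p(\gamma)\neq0$ for exactly two points. Then $\cW_\gamma=\cP_\gamma$. Let $\fg_{pq}$ be the sum of the $\fg_\gamma$ for which these points are $p$ and $q$.
\end{itemize}
In particular $|P|\ne1$. We obtain
\begin{equation}\label{eq:genus0}
\fg=\fc\oplus\bigoplus_{\{p,q\}\subseteq P}\fg_{pq},\qquad
\cW=\cW_\fc\oplus\bigoplus_{d_\gamma=1}\cP_\gamma,\qquad
\fc\ot\bO=\fc\oplus\cW_\fc .
\end{equation}
Let $\gamma\in\Delta$ and $\fg_\gamma\subseteq\fc$. By Proposition \ref{prop:standard} there is a point $p(\gamma)$ such that
\begin{equation}\label{eq:pgamma}
\cW_\gamma=\fg_\gamma\ot\bO(-p(\gamma)),\qquad p(-\gamma)=p(\gamma).
\end{equation}

\begin{lemma}\label{lem:reductive}
For every finite set $S\subset\bP^1$, the image $\fa$ of $\cW_\fc$ under evaluation at the points of $S$ is reductive in $\fc^S$.
\end{lemma}

\begin{proof}
The radical $\mathfrak r$ of $\fa$ is $A$-stable, hence graded. For $\gamma\in\Delta$, \eqref{eq:pgamma} shows that $\fa_\gamma$ lies in a subalgebra of $\fa$ that is a product of copies of $\fsl_2$. So $\mathfrak r$ has only torsion degrees, and its homogeneous elements are semisimple by Lemma \ref{lem:fine}.

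The graded space $[\fa,\mathfrak r]\subseteq\mathfrak r$ acts nilpotently on $\fg^S$. It is therefore zero. Thus $\mathfrak r$ is central and is spanned by semisimple elements.
\end{proof}

For $s\in P$ define the ideals
\[
\fc^s=\sum_{p,q\ne s}\fc\cap[\fg_{pq},\fg_{pq}],\qquad
\fz_s=\{c\in\fc\mid[c,\fg_{pq}]=0\text{ for all }p,q\ne s\}
\]
of $\fc$. By invariance of $\kappa$, they are orthogonal complements of each other in $\fc$.

\begin{lemma}\label{lem:finite}
Let $P\neq\emptyset$. Then $\fc$ embeds into $\prod_{s\in P}\fc/\fc^s$, or equivalently $\fc=\sum_s\fz_s$. There is a subalgebra $\fw\subseteq\prod_s\fc/\fc^s$, complementary to $\fc$, such that $\cW_\fc$ is the preimage of $\fw$ under evaluation at $P$.
\end{lemma}

\begin{proof}
Let $\fg_\gamma,\fg_\delta\subseteq\fg_{pq}$ satisfy $0\neq[\fg_\gamma,\fg_\delta]\subseteq\fc$. Then $\theta_p(\gamma)+\theta_p(\delta)=1$, and likewise at $q$. Hence $[\cP_\gamma,\cP_\delta]=[\fg_\gamma,\fg_\delta]\ot\bO(-p-q)$. By (F2), the spaces $\fc\cap[\fg_{pq},\fg_{pq}]$ span $\fc$. So $\cW_\fc$ contains every $f\in\fc\ot\bO$ with $f(s)\in\fc^s$ for all $s\in P$. Now use \eqref{eq:genus0}.
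\end{proof}

Let $\Pi\colon\fc\ot\bO\to\fc$ be the projection along $\cW_\fc$. In each case below it has the form
\begin{equation}\label{eq:Pi}
\Pi f=\sum_{p\in S}\big(\Pi_pf(p)+\Pi'_pf'(p)\big),\qquad\Pi_p,\Pi_p'\in\End(\fc),
\end{equation}
for a finite set $S\supseteq P$. Here $z$ is a coordinate on $\bP^1$ that is finite on $S\cup\{o\}$, and $f'=df/dz$. We identify these points with their coordinates.

\begin{lemma}\label{lem:kernel}
If \eqref{eq:Pi} holds, then $r$ is given by \eqref{eq:equiv}, where $\varphi$ is the chosen gauge and
\[
\rho(z,w)=\begin{cases}
\displaystyle\frac1{z-w}\prod_{p\in P}\Big(\frac{z-p}{w-p}\Big)^{\theta_p(\gamma)}&\text{on }\fg_\gamma\text{ with }d_\gamma=1,\\[3ex]
\displaystyle\frac1{z-w}+\sum_{p\in S}\Big(\frac{\Pi_p}{w-p}+\frac{\Pi_p'}{(w-p)^2}\Big)&\text{on }\fc .
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:adeles} and \eqref{eq:R}, we must show that $\res_{w=o}\rho(z,w)v(w)\,dw$ is the $\fG$-component of an adele $v$ supported at $o$. For a Laurent series $v$ at $o$, let $v_-(z)=\res_{w=o}v(w)\,dw/(z-w)$ be its principal part. This rational function vanishes at $\infty$.

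If $d_\gamma=1$, we may take $u_\gamma=\prod_p(z-p)^{\theta_p(\gamma)}$, which has a simple pole at $\infty$. For $v\in\fg_\gamma\ot K_o$ the adele $u_\gamma v_--u_\gamma v$ lies in $\cP_\gamma=\cW_\gamma$. So the $\fG$-component of $u_\gamma v$ is $u_\gamma v_-$, as required.

For $v\in\fc\ot K_o$, the adele $f=v_--v$ lies in $\fc\ot\bO$, and the $\fG$-component of $v$ is $v_--\Pi f$. For every finite $p$, including $p=o$, we have
\[
f(p)=-\res_{w=o}\frac{v(w)\,dw}{w-p},\qquad f'(p)=-\res_{w=o}\frac{v(w)\,dw}{(w-p)^2}.
\]
This gives the second formula.
\end{proof}

Under a change of the coordinate $z$, the object that is preserved is the form $\rho(z,w)\,dw$.

\subsection{Decompositions without branch points}

\begin{proposition}\label{prop:rational}
Let $P=\emptyset$. Then $\cW=\{f\in\fg\ot\bO\mid f(p)=Rf'(p)\}$ for a point $p$ and a map $R$ as in \textup{(R)}, and the solution belongs to that family.
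\end{proposition}

\begin{proof}
Here $\fc=\fg$. For some finite set $S$ and some $k\ge 1$, the algebra $\cW$ is the preimage of a graded subalgebra
\[
\fw\subseteq\mathfrak L=\prod_{q\in S}\fg\ot\cO_q/(z-q)^k
\]
complementary to the diagonal $\fg$. View $\fg^S$ as the subalgebra of constants in $\mathfrak L$. Write $\overline w\in\fg^S$ for the constant term of $w$.

We first show that $\overline\fw$ normalizes $\fw$ and that $\fs=[\overline\fw,\overline\fw]$ lies in $\fw$. Let $w\in\fw$ have degree $\gamma$. If $\gamma\in\Delta$, then $\overline w\in\fw$ by \eqref{eq:pgamma}. If $\gamma$ is torsion, then $\fg_\gamma$ is toral, so $\ad\overline w$ is the semisimple part of $\ad w$. It is then a polynomial in $\ad w$ without constant term. In both cases $\ad\overline w$ maps the normalizer of $\fw$ into $\fw$. Apply this first to $\fw$ and then to $\overline\fw$ to get the two claims.

By Lemma \ref{lem:reductive}, $\overline\fw=\fs\oplus\fz$ with $\fs$ semisimple and $\fz$ central and toral. We have $\fs\cap\fg=0$ and $\overline\fw+\fg=\fg^S$. So there is a subspace $\fz'\subseteq\fz$ such that $\fs\oplus\fz'$ is complementary to $\fg$ in $\fg^S$. By (F5), $\fz'=0$ and $\fs\cong\fg^{|S|-1}$.

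Each simple factor of $\fs$ projects isomorphically or trivially to each factor of $\fg^S$, and different factors have disjoint supports. Suppose that one of them has support of size two. Then it is the graph of an automorphism, and $\fs$ contains all remaining factors of $\fg^S$. By (F1), $\fs$ meets the diagonal, a contradiction. Hence $\fs=\fg^{S\setminus\{p\}}$ for some $p$, and $\fz$ lies in the factor at $p$.

The factors of $\mathfrak L$ are now its isotypic components under $\fs$, so $\fw$ is the product of its intersections with them. For $q\ne p$ this intersection contains the constants. Since $\fw+\fg=\mathfrak L$, it is the whole factor. Thus $\cW$ is given by a condition at $p$ alone. With $\zeta=z-p$, its $p$-component is
\[
\{v+\psi(v)\mid v\in\zeta\fg\tay{\zeta}\}
\]
for a linear surjection $\psi\colon\zeta\fg\tay{\zeta}\to\fz$. Since $\fz$ normalizes this subalgebra, $\psi([\fz,v])=0$. Taking the bracket of two of its elements now gives $\psi([v_1,v_2])=0$. So $\psi$ vanishes on $\zeta^2\fg\tay{\zeta}$, and $Ra=\psi(\zeta a)$ has the stated properties.

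We have $\Pi f=f(p)-Rf'(p)$. In the coordinate $1/(z-p)$, the form $\rho\,dw$ of Lemma \ref{lem:kernel} becomes the one in (R).
\end{proof}

\subsection{Decompositions with two branch points}

\begin{proposition}\label{prop:trig}
If $P=\{a,b\}$, then the solution belongs to the family \textup{(T)}.
\end{proposition}

\begin{proof}
Choose $N$ such that $N\theta_a$ is integer-valued. Let $\fg^{(j)}$ be the sum of the $\fg_\gamma$ with $\theta_a(\gamma)=j/N$. This is a non-trivial $\bZ/N$-grading with $\fg^{(0)}=\fc$.

Here $\fc^a=\fc^b=0$. By Lemmas \ref{lem:finite} and \ref{lem:reductive}, $\cW_\fc$ is the preimage of a complement $\fw$ to the diagonal in $\fc\times\fc$, and $\fw$ is reductive in $\fc\times\fc$. By (F5), $\fw\cong\fc$. Hence
\[
\fw=\{(\phi_0(c),\phi_\infty(c))\mid c\in\fc\}
\]
for two endomorphisms of $\fc$. Complementarity means that their difference is invertible. We find $\Pi_a=\phi_\infty(\phi_\infty-\phi_0)^{-1}$ and $\Pi_b=1-\Pi_a$. In the coordinate $(z-a)/(z-b)$, the form $\rho\,dw$ of Lemma \ref{lem:kernel} becomes the one in (T).
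\end{proof}

\subsection{Peirce decompositions}

The last case rests on a statement about involutions, which does not involve $A$. Let $P$ be a finite set with $|P|\ge3$. A \emph{Peirce decomposition} of $\fg$ is given by commuting non-trivial involutions $\sigma_p$, $p\in P$, such that on each joint eigenspace either none or exactly two of them act by $-1$. We write it as $\fg=\fc\oplus\bigoplus\fg_{pq}$ and define $\fz_p$ as before.

Let $V=\bigoplus_{p\in P}V_p$ with all $V_p\neq0$. If $V$ carries a form, let the sum be orthogonal. The conjugations by the reflections in the $V_p$ give a Peirce decomposition of $\fsl(V)$, $\fso(V)$ or $\fsp(V)$. We call such decompositions, and those isomorphic to them, \emph{standard}.

\begin{theorem}\label{thm:peirce}
A Peirce decomposition with $\fc=\sum_p\fz_p$ is standard.
\end{theorem}

We need a lemma that recognizes orthogonal and symplectic algebras. Arguments of this kind are known; compare \cite{BEM}.

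\begin{lemma}\label{lem:tensor}
Let $\fg=\fk\oplus\fp$ come from an involution, with $\fk=\fk_U\oplus\fk_V$ an orthogonal sum of non-zero ideals and $\fp=U\ot V$. Suppose that $\fk_U$ and $\fk_V$ act on $U$ and $V$, and that $\kappa|_\fp$ is the product of invariant forms on $U$ and $V$ that are both symmetric or both alternating. If neither $U$ nor $V$ is a symplectic plane, then $\fg$ is isomorphic to $\fso(U\oplus V)$ or $\fsp(U\oplus V)$, by an isomorphism that is a scalar on $U\ot V$.
\end{lemma}

\begin{proof}
Define $\mu_U(u_1,u_2)\in\fk_U$ by $\kappa(k,\mu_U(u_1,u_2))=(ku_1,u_2)$ for $k\in\fk_U$. Its values span $\fk_U$, and its symmetry is opposite to that of the form. Define $\mu_V$ likewise. By invariance of $\kappa$,
\[
[u_1\ot v_1,u_2\ot v_2]=(v_1,v_2)\mu_U(u_1,u_2)+(u_1,u_2)\mu_V(v_1,v_2).
\]
The Jacobi identity reads
\begin{equation}\label{eq:jacobi}
\sum_{\text{cyclic}}\Big(\mu_U(u_1,u_2)u_3\ot(v_1,v_2)v_3+(u_1,u_2)u_3\ot\mu_V(v_1,v_2)v_3\Big)=0 .
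\end{equation}
Both $U$ and $V$ have dimension at least $2$, since $\fk$ acts faithfully. So we can choose $v_1,v_2$ with $(v_1,v_2)=1$ and a non-zero $v_3$ orthogonal to both. Apply to \eqref{eq:jacobi} a linear form on $V$ that equals $1$ on $v_3$. It follows that $\mu_U(u_1,u_2)u_3$ is a fixed linear combination of $(u_1,u_2)u_3$ and its cyclic permutations. By symmetry in $u_1,u_2$,
\[
\mu_U(u_1,u_2)u_3=\lambda_U\big((u_2,u_3)u_1-(u_3,u_1)u_2\big),\qquad\lambda_U\neq0 .
\]
Hence $\fk_U$ is all of $\fso(U)$ or $\fsp(U)$. The same holds for $V$, with a constant $\lambda_V$. Substitution into \eqref{eq:jacobi} gives $\lambda_U=\lambda_V$, and rescaling $\fp$ makes this constant $1$. So the bracket of $\fg$ is determined by the two forms. The same normalization applies to $\fso(U\oplus V)$ or $\fsp(U\oplus V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peirce}]
Let $\fg=\fk_p\oplus\fp_p$ be the decomposition given by $\sigma_p$. Every $\fg_{pq}$ is non-zero. Indeed, if $\fg_{pq}=0$, then $[\fp_p,\fp_q]\subseteq\fg_{pq}=0$, which contradicts (F2). The space $\fz_p$ is an ideal of $\fk_p$. By (F3), its orthogonal complement $\ff_p$ in $\fk_p$ is a complementary ideal. It contains all $\fg_{qs}$ with $q,s\ne p$, so it is non-zero.

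\emph{An observation in type $A$.} Suppose that $\fg=\fsl(V\oplus U)$, that $\sigma_a$ is given by the reflection in $V$, and that $\ff_a=\fsl(U)$. We claim that the decomposition is standard. Each $\sigma_q$ with $q\neq a$ fixes $\fz_a$ pointwise, and $\fz_a$ contains $\fsl(V)$ and the centre of $\fk_a$. So $\sigma_q$ preserves $\Hom(V,U)$ and, by Schur's lemma, acts on it through some $s_q\in\mathrm{GL}(U)$. This determines the action on the dual space $\Hom(U,V)$, and hence on $\fg$. Thus $\sigma_q$ is conjugation by $1\oplus s_q$. The $s_q$ are commuting involutions, and exactly one of them is $-1$ on each joint eigenspace. This proves the claim.

\emph{Case 1: some $\fz_a$ is neither semisimple nor abelian.} Then $\fk_a$ is the Levi subalgebra of a minuscule coweight. Both $\fz_a$ and $\ff_a$ contain a simple ideal. Removing a minuscule node disconnects a Dynkin diagram only in type $A$. So the observation applies.

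\emph{Case 2: some $\fz_a$ is semisimple and non-zero.} The $\fz_a$-module $\fp_a$ is isotypic. This is clear if $\fp_a$ is irreducible under $\fk_a$. Otherwise let $h$ span the centre of $\fk_a$. Since $h\notin\fz_a$, we have $h\notin\fc$. So some $\sigma_q$ sends $h$ to $-h$, and it is a $\fz_a$-isomorphism $\fp_a^+\to\fp_a^-$.

Thus $\fp_a=U\ot V$, where $V$ is an irreducible $\fz_a$-module. The algebra $\ff_a$ and the $\sigma_q$ act on $U$. Since $\kappa|_{\fp_a}$ is non-degenerate, $V$ is self-dual, and $\kappa|_{\fp_a}$ is a product of two forms of the same symmetry. The $\sigma_q$ give an orthogonal decomposition $U=\bigoplus_{q\neq a}U_q$ with at least two non-zero summands. So $U$ is not a symplectic plane. By Lemma \ref{lem:tensor}, the decomposition is standard unless $V$ is a symplectic plane, in which case $\fz_a\cong\fsl_2$.

\emph{Case 3: $\fz_a=\fz_b=0$ for two points $a\ne b$.} The fixed algebra of $\sigma_a\sigma_b$ is $\fk=\fg_{ab}\oplus\fk'$, where $\fk'=\fk_a\cap\fk_b$. Since $\fc=\sum_{p\ne a,b}\fz_p$, the space $\fg_{ab}$ commutes with $\fk'$. Then $[\fg_{ab},\fg_{ab}]\subseteq\fc$ is orthogonal to $\fc$, so it is zero. By (F3), $\fg_{ab}=Fh$ is the centre of $\fk$. If $\fk'=0$, then $\fg\cong\fso_3$ and the decomposition is standard.

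Let $\fk'\neq0$. On $\fp=\fk^\perp$ the maps $\ad h$ and $\sigma_a$ are anticommuting involutions, so they generate a $2\times2$ matrix algebra. Hence $\fp=U\ot V$ with $\dim V=2$. Here $h$, $\sigma_a$ and $\sigma_b=-\sigma_a$ act on $V$, while $\fk'$ and the other $\sigma_q$ act on $U$. Up to a scalar, $V$ has a unique bilinear form for which $\sigma_a$ is an isometry and $h$ is skew, and this form is symmetric. So $\kappa|_\fp$ is a product of symmetric forms. By Lemma \ref{lem:tensor}, the decomposition is standard.

\emph{Case 4: the remaining decompositions.} Now at most one $\fz_p$ is zero. Every other $\fz_p$ is either the centre of $\fk_p$, or a copy of $\fsl_2$ for which $\fp_p$ is a sum of two-dimensional irreducible modules. In each non-zero $\fz_p$ choose a semisimple $h_p$ with eigenvalues $\pm1$ on $\fp_p$. For distinct $p,q,s$, the ideal $\fz_p$ acts faithfully on $\fg_{ps}$, while $\fz_q$ kills it. So the ideals $\fz_p$ of $\fc$ meet trivially in pairs and commute.

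The $h_p$ therefore span a Cartan subalgebra of $\fc$. It has no zero weight on any $\fg_{pq}$, so it is a Cartan subalgebra of $\fg$. Identify a root $\alpha$ with the vector $\sum_p\alpha(h_p)e_p$. Here the $e_p$ are independent symbols, except that $e_p=0$ if $\fz_p=0$. The roots of $\fg_{pq}$ are among $\pm e_p\pm e_q$. The roots of $\fc$ are the $\pm2e_p$ with $\fz_p\cong\fsl_2$.

Suppose first that all $\pm e_p\pm e_q$ are roots. If some $\fz_p$ is zero, then the non-zero $e_q$ are roots, so no $2e_q$ is a root, and we have the root system $B_n$. Otherwise take distinct $p,q,s$. The $(e_q-e_s)$-string through $\pm e_p+e_s$ has two elements. So the reflection in $e_q-e_s$ sends $\pm e_p+e_s$ to $\pm e_p+e_q$, and hence $2e_s$ to $2e_q$. Thus all or none of the $2e_p$ are roots, and we have $C_n$ or $D_n$. In each case the $\sigma_p$ act on the root spaces as in a standard decomposition.

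Suppose finally that some $\fg_{pq}$ with $e_p,e_q\ne0$ has only two roots. Then neither $\fz_p$ nor $\fz_q$ is $\fsl_2$. Changing the sign of $h_q$, we may take the roots to be $\pm(e_p-e_q)$. Choose a positive system for which $h_p-h_q$ is dominant. Then $h_p$ and $-h_q$ are dominant, so they are the fundamental coweights of two different minuscule nodes. Exactly one root takes the value $1$ on both. The highest root has this property, and so does the sum of the simple roots along the path joining the two nodes. So these two roots are equal. Hence $\fg$ has type $A$ and the two nodes are the ends of its diagram. The observation applies with $a=p$ and $\dim V=1$.
\end{proof}

\subsection{Decompositions with at least three branch points}

We return to \eqref{eq:genus0} and assume that $|P|\ge3$.

\begin{lemma}\label{lem:half}
After a shift that preserves $\cP$ and \eqref{eq:genus0}, all non-zero $\theta_p(\gamma)$ equal $1/2$.
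\end{lemma}

\begin{proof}
For $0<c<1$ and an ordered pair $p\neq q$, let $\fg_{pq}^c=\fg_{qp}^{1-c}$ be the sum of the $\fg_\gamma$ with $\theta_p(\gamma)=c$ and $\theta_q(\gamma)=1-c$. Recall that no degree in $\Sigma$ has three or more branch points. So $\fg_{pq}$ commutes with $\fg_{ss'}$ when the two pairs are disjoint. For the same reason, if $s\ne p,q$, then
\[
[\fg_{pq}^c,\fg_{qs}^d]=[\fg_{pq}^c,\fg_{sp}^d]=0\ \ (d\ne c),\qquad
[\fg_{pq}^c,\fg_{qs}^c]\subseteq\fg_{sp}^{1-c},\qquad
[\fg_{pq}^c,\fg_{sp}^c]\subseteq\fg_{qs}^{1-c}.
\]
It follows that, unless $c+d=1$, the products $\ad\fg_{pq}^c\ad\fg_{pq}^d$ vanish on $(\fc\oplus\fg_{pq})^\perp$. By (F2), this gives $[\fg_{pq}^c,\fg_{pq}^d]=0$ for $c+d\ne1$.

Thus $N_c=\sum_{p\ne q}\fg_{pq}^c=N_{1-c}$ commutes with $N_d$ for $d\notin\{c,1-c\}$. The subalgebra generated by each $N_c$ is therefore an ideal. Since $\fg$ is simple, $\fc^\perp=N_c$ for one value of $c$.

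Let $c\ne1/2$. Give $\fg^c_{pq}$ the degree $e_p-e_q\in\bZ^P$, and give $\fc$ the degree $0$. By the relations above, this is a grading. Its $p$-th coordinate is a derivation that commutes with $A$, so it equals $\ad h_p$ for some $h_p\in\ft_\bQ$. We have $\sum_ph_p=0$. The shift by $\big((\tfrac12-c)h_p\big)$ does not affect $\fc$, and turns the exponents $c$ and $1-c$ on $\fg^c_{pq}$ into $1/2$.
\end{proof}

\begin{proposition}\label{prop:multi}
If $|P|\ge3$, then the solution belongs to the family \textup{(M)}.
\end{proposition}

\begin{proof}
Apply the shift of Lemma \ref{lem:half}. The maps $\sigma_p$ that act on $\fg_\gamma$ by $(-1)^{2\theta_p(\gamma)}$ form a Peirce decomposition. By Lemma \ref{lem:finite} and Theorem \ref{thm:peirce}, it comes from a decomposition $V=\bigoplus V_p$. Let $1_p$ be the projection onto $V_p$, and put $D=\sum_pp\,1_p$. The algebra $\fc$ consists of the block diagonal elements of $\fg$, and $\fc^p$ consists of those that vanish on $V_p$.

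For $\fso(V)$ and $\fsp(V)$ the map $\fc\to\prod\fc/\fc^p$ is bijective. So $\fw=0$ and $\Pi_pc=1_pc$. For $\fsl(V)$ we have $\prod\fc/\fc^p=\prod\fgl(V_p)$, in which $\fc$ is the hyperplane of trace zero. So $\fw=FB$ for a block diagonal $B$ of trace $1$, and $\Pi_pc=1_pc-\tr(1_pc)B$. Now Lemma \ref{lem:kernel} and the identity
\[
\frac1{z-w}+\frac1{w-p}=\frac1{z-w}\cdot\frac{z-p}{w-p}
\]
give the formula in (M).
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Propositions \ref{prop:elliptic}, \ref{prop:rational}, \ref{prop:trig} and \ref{prop:multi}, every homogeneous solution has the form \eqref{eq:equiv}. The map $\rho$ commutes with $A$, because $r$ and $\varphi$ do.

For the converse, it suffices to show that every $\rho$ in (R), (T) or (M) is a solution. Its data give a grading of $\fg$, which is trivial, cyclic or a Peirce decomposition. They also give exponents $\theta_p$, whose sum is $1$ on every component outside the neutral component $\fc$. Using this grading, put $u_\gamma=\prod_p(z-p)^{\theta_p(\gamma)}$ and $\fG=\bigoplus Ku_\gamma\fg_\gamma$. Define $\cW$ by \eqref{eq:genus0}, with $\cW_\fc$ as in the corresponding proposition.

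In each case $\cW_\fc$ is a subalgebra complementary to $\fc$ in $\fc\ot\bO$. For (R), this holds because $f,g\in\cW$ satisfy $[f,g](p)=0$ and $[f,g]'(p)\in[R\fg,\fg]$. For (T) and (M), $\cW_\fc$ is the preimage of the subalgebra $\fw$, and it contains the brackets computed in Lemma \ref{lem:finite}. So $\cW$ is a subalgebra satisfying \eqref{eq:adelic}.

Choose a finite point $o\notin S$ and put $x=z-o$. The elements of $\fG$ that satisfy the conditions defining $\cW$ at all points other than $o$ form a subalgebra of $\fg\lau{x}$ complementary to $\fg\tay{x}$. The computation in Lemma \ref{lem:kernel} shows that its $r$-matrix is the expansion of $\rho$. Hence $\rho$ solves the GCYBE.

It remains to prove the last two claims. Before the gauge is applied, the $o$-component of $\cW_\gamma$ for $\gamma\in\Delta$ is $x^{n(\gamma)}\fg_\gamma\tay{x}$, where $0\le n(\gamma)\le m$. We have $n(\gamma)=\nu_o(\gamma)+v_o(\gamma(\varphi))$ and $0\le\nu_o\le1$.

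If $m=0$, applying this to $\pm\gamma$ gives $v_o(\gamma(\varphi))=0$. Since a power of $\gamma(\varphi)$ lies in $F\lau{x}$, it follows that $\gamma(\varphi)\in F\tay{x}^\times$.

For any $m$ we get $n(\gamma)+n(-\gamma)\le2$, and so $n(\gamma)\le2$. The gauge does not affect torsion degrees. In those degrees, the descriptions of $\cW$ above show that it contains all adeles supported at $o$ that vanish there to order two. Thus $\cR(x^2\fg\tay{x})=0$. By \eqref{eq:R}, $y^{2-m}r$ has no pole at $y=0$. \qed

\begin{example}
Let $\fg$ be of type $G_2$, with its fine grading by $(\bZ/2)^3$, and let $1\neq\sigma\in A$. The fixed algebra of $\sigma$ is $\fsl_2\times\fsl_2$. On both factors, $A/\langle\sigma\rangle$ acts as the Klein four-group, so there is a graded isomorphism $\tau$ from the first factor to the second. Take $\phi_\infty=1$ and $\phi_0(c_1,c_2)=(0,\tau c_1)$. This gives a homogeneous solution in (T) that glues a long-root $\fsl_2$ to a short-root $\fsl_2$. By \eqref{eq:pgamma}, such gluing cannot occur for the root grading.
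\end{example}

\section{Cartan-invariant and regular decompositions}\label{sec:regular}

Now let $A=T$ be the maximal torus of $\Aut(\fg)$ with Lie algebra $\fh$. Then $\Gamma$ is the root lattice, and a subspace of $L_m$ is graded if and only if it is $\fh$-invariant.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $W$ be an $\fh$-invariant subalgebra complementary to $\fD$. By Proposition \ref{prop:standard}, $X=\bP^1$. Choose a coordinate $t$ with $t(o)=\infty$. Since $\Gamma$ is free and $F\lau{x}^\times=K^\times F\tay{x}^\times$, there is a gauge $\varphi\in T(F\tay{x})$ in which $\fG=\fg\ot K$. In this gauge, $\cW_\alpha$ is defined by inequalities $v_p\ge n_p(\alpha)$, where the $n_p(\alpha)$ are integers with sum $1$. Moreover, $\cW_0$ is a complement to $\fh$ in $\fh\ot\bO$. Since $\widetilde W=\iota^{-1}(\cW)$, the algebra $W$ has the stated form, with $0\le n_\infty\le m$.

We check that $(n_p)$ is admissible. A change of gauge adds a linear function to each $n_p$. So we may replace $n_p$ by the function $\nu_p$ in the gauge of Section \ref{sec:genus0}.

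If $P=\emptyset$, then $\nu_p=1$ at one point and $\nu_p=0$ elsewhere. This is (I), with $J$ the set of simple roots of $\Delta$ and $J'=\emptyset$.

If $|P|\ge3$, then $\fh\subseteq\fc$, so each weight space of $V$ lies in one of the $V_p$. For a root $\alpha$ of $\fg_{pq}$ we have $\nu_p(\alpha)=\nu_q(\alpha)=1/2$. For a root $\alpha$ of the block $V_p$ we have $\fg_\alpha\subseteq\fc^q$ for all $q\ne p$, so $p(\alpha)=p$. This is (II).

Let $P=\{a,b\}$. There is $\xi\in\fh_\bQ$ such that $\theta_a(\alpha)$ is the fractional part of $\alpha(\xi)$. Using the Weyl group and the coroot lattice, we move $\xi$ into the closed fundamental alcove. The affine roots that vanish at $\xi$ form a subsystem $\widehat\Delta^I$ with $I\subsetneq\widehat\pi$. We identify it with the root system of $\fc$. By Lemma \ref{lem:finite}, it is the disjoint union of the sets
\[
\{\alpha\mid p(\alpha)=b\}=\{\alpha\mid\nu_a(\alpha)=0\},\qquad\{\alpha\mid p(\alpha)=a\}=\{\alpha\mid\nu_b(\alpha)=0\}.
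\]
Both are closed and symmetric. The sum of a root $\alpha$ from one set and a root $\beta$ from the other is not a root. Otherwise, subtracting $\alpha$ or $\beta$ from it would put one of these two roots into both sets. So the sets are orthogonal, and they equal $\widehat\Delta^J$ and $\widehat\Delta^{J'}$ for an orthogonal partition $I=J\sqcup J'$. The value $\nu_a(\alpha)$ is the fractional part of $\alpha(\xi)$, except that it is $1$ on $\widehat\Delta^{J'}$. Hence $\nu_a(\alpha)-\alpha(\xi)$ is the function in (I).

Conversely, every family (I) or (II) arises in this way, up to linear functions. For (II), take (M) with $D$ and $B$ diagonal. For (I), note that $J\cup J'\neq\widehat\pi$, because the extended Dynkin diagram is connected. Choose a rational point $\xi$ of the closed alcove at which exactly the simple roots in $J\cup J'$ vanish. If all $\alpha(\xi)$ are integers, then $J$ or $J'$ is empty, and we take (R) with $R=0$. Otherwise take (T) for the grading defined by $\xi$. Let $\phi_\infty$ be the projection of $\fc$ onto the semisimple ideal with root system $\widehat\Delta^{J'}$, and let $\phi_0=1-\phi_\infty$.

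The adelic subalgebras $\cW$ of these solutions show that every admissible family satisfies
\[
n_p(\alpha+\beta)\le n_p(\alpha)+n_p(\beta),\qquad n_p(\alpha)+n_p(-\alpha)\ge0,\qquad\bigcap_p\fh_p=0 .
\]
Here $\alpha,\beta,\alpha+\beta\in\Delta$, and $\fh_p$ is spanned by the $H_\alpha$ with $n_p(\alpha)+n_p(-\alpha)=0$. The last equality holds because a constant in $\bigcap_p\fh_p$ lies in $\sum_\alpha[\cW_\alpha,\cW_{-\alpha}]\subseteq\cW$.

By the first inequality and the conditions on $W_\fh$, each space $W$ in the theorem is a subalgebra. Since $\sum_pn_p=1$, the first factor of $W_\alpha$ is complementary to $x^{n_\infty(\alpha)}F\tay{x}$ in $F\lau{x}$. Also $F[t]+F\tay{x}=F\lau{x}$ and $F[t]\cap F\tay{x}=F$. Hence $W$ is complementary to $\fD$.

Finally, enlarge the $\fh_p$ to subspaces $\fh_p'$ such that $\fh\to\prod_p\fh/\fh_p'$ is bijective. Then
\[
W_\fh=\{(f,g)\mid f|_{t=p}\in\fh_p'\text{ for all }p\in F,\ \ g|_{x=0}\in\fh'_\infty\}
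\]
is a valid choice that is stable under $(t,0)$ and $(0,[x])$. If $m=0$, then $\fh_\infty=\fh$ and the last condition is omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The listed subalgebras are regular. Conversely, let $W$ be regular. Condition 1 gives $x^{-1}\in O\subseteq F[t]$, so we may take $t=x^{-1}$. Condition 3 gives $\fG=\fg\ot F(x)$, so we may take $\varphi=1$. It also gives $W_+\subseteq\fg[t,t^{-1}]$, which means that $n_p\ge0$ for $p\in F^\times$. The stability of $W_\fh$ is part of condition 1. The last claim follows by comparing the powers of $t$ in $W_+$ and in $\fP_i$.
\end{proof}

\begin{remark}
For $m=0$ the Cartan part in Theorem \ref{thm:C} is $(x^{-1}-\phi)\fh[x^{-1}]$, where $\phi\in\End(\fh)$ is subject only to
\[
\prod_{p\in F}(\phi-p)^{n_p(\alpha)+n_p(-\alpha)}H_\alpha=0\qquad(\alpha\in\Delta).
\]
These equations are quadratic. For type $0$ they are the compatibility conditions of \cite{AMS2}. In that case, the families (I) and (II) recover the partitions of $\Delta$ into closed subsets used there. The formula in (I) is the affine analogue of the description of two-part partitions in \cite{DCH}.
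\end{remark}

\begin{corollary}
Let $\fg$ be exceptional, and let $W\subseteq L_m$ be regular, of any type. Then at most two non-zero constants $p$ occur in the factors $x^{-1}-p$ of its root components.
\end{corollary}

\begin{proof}
Only (I) is possible, so $n_p$ is linear for $p\ne a,b$. A non-negative linear function on $\Delta$ is zero.
\end{proof}

\begin{example}
Let $J$ be $\widehat\pi$ with the $i$-th node removed. Take $J'=\emptyset$, $a=0$ and $b\in F^\times$. Then $\nu_0(\alpha)=-\lfloor\alpha(\eta_i)\rfloor$. For every $\fg$ and every $i$ we obtain the regular subalgebra
\[
W=(x^{-1}-b)\fh[x^{-1}]\oplus\bigoplus_{\alpha\in\Delta}x^{\lfloor\alpha(\eta_i)\rfloor}(x^{-1}-b)^{1+\lfloor\alpha(\eta_i)\rfloor}\fg_\alpha[x^{-1}]\subseteq\fP_i
\]
of $L_0$. This includes the parabolic subalgebra of type $6$ for $E_8$.
\end{example}

\appendix
\section{List of notations}

\begin{center}
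\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\ \hline
$A,\ T,\ \ft$ & Group of the fine grading, its identity component, its Lie algebra\\ \hline
$\Gamma,\ \Sigma,\ \Delta$ & Characters of $A$, support, non-torsion part of the support\\ \hline
$X,\ K,\ o$ & Curve of $W$, its function field, the point $x=0$\\ \hline
$\bA,\ \bO$ & Adeles and integral adeles of $K$\\ \hline
$\fG,\ \cW$ & The algebra $KW_+$ and its complement in $\fG_\bA$\\ \hline
$\cP$ & Adeles of non-negative valuation at every point\\ \hline
$\theta_p,\ P$ & Fractional exponents at $p$, set of branch points\\ \hline
$\fc,\ \fg_{pq}$ & Parts of $\fg$ that branch nowhere, and exactly at $p$ and $q$\\ \hline
$\fz_s$ & Centralizer in $\fc$ of all $\fg_{pq}$ with $p,q\neq s$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang-Baxter equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.

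\bibitem{AMS1} R. Abedin, S. Maximov, A. Stolin, \emph{Topological Manin pairs and $(n,s)$-type series}, Lett. Math. Phys. 113 (2023).

\bibitem{AMS2} R. Abedin, S. Maximov, A. Stolin, \emph{Generalized classical Yang-Baxter equation and regular decompositions}, arXiv:2405.04440.

\bibitem{AT} J. Avan, M. Talon, \emph{Graded $R$-matrices for integrable systems}, Nuclear Phys. B 352 (1991).

\bibitem{BV} O. Babelon, C.-M. Viallet, \emph{Hamiltonian structures and Lax equations}, Phys. Lett. B 237 (1990).

\bibitem{BD} A. Belavin, V. Drinfeld, \emph{Solutions of the classical Yang-Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982); \emph{Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.

\bibitem{BEM} P. Benito, A. Elduque, F. Mart\'in-Herce, \emph{Irreducible Lie-Yamaguti algebras}, J. Pure Appl. Algebra 213 (2009).

\bibitem{BM} A. Borel, G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

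\bibitem{DCH} D. \v{Z}. Dokovi\'c, P. Check, J.-Y. H\'ee, \emph{On closed subsets of root systems}, Canad. Math. Bull. 37 (1994).

\bibitem{EK} A. Elduque, M. Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{GS} I. Golubchik, V. Sokolov, \emph{Factorization of the loop algebras and compatible Lie brackets}, J. Nonlinear Math. Phys. 12, suppl. 1 (2005).

\bibitem{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Ko} J.-L. Koszul, \emph{Variante d'un th\'eor\`eme de H. Ozeki}, Osaka J. Math. 15 (1978), 547--551.

\bibitem{Os} V. Ostapenko, \emph{Endomorphisms of lattices of a Lie algebra over formal power series field}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{Pa} A. Panasyuk, \emph{Compatible Lie brackets: towards a classification}, J. Lie Theory 24 (2014), 561--623.

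\bibitem{Ra} Yu. Razmyslov, \emph{On a problem of Kaplansky}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).

\bibitem{Sk} T. Skrypnyk, \emph{Integrable quantum spin chains, non-skew symmetric $r$-matrices and quasigraded Lie algebras}, J. Geom. Phys. 57 (2006).

\bibitem{Ts} C. Tsang, \emph{Hopf-Galois structures of isomorphic type on a non-abelian characteristically simple extension}, arXiv:1811.11399.

\end{thebibliography}

\end{document}
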